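\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathsf{opt}}
\newcommand{\HP}{\mathsf{path}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\symdif}{\mathbin{\triangle}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Run}{\mathbf{Run}}

\title{Fully Dynamic Steiner Tree without Amortization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Vertices of a metric space are added and deleted online, and we must keep
the current ones connected by a cheap tree while changing few edges. Gupta
and Kumar (SODA 2014) maintain a constant-competitive tree with an
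\emph{amortized} constant number of changes per request. They asked whether
the amortization can be removed, and whether similar results hold for
Steiner forest. We show the following.
\begin{itemize}
\item For every $\eps\in(0,1]$, a deterministic algorithm maintains a
  $(2+\eps)$-competitive Steiner tree under additions and deletions, and
  changes $O(\eps^{-3}\log(2/\eps))$ edges upon \emph{every} request. Its
  tree has degree $O(1/\eps)$ and contains no deleted vertex. The constant
  $2$ is best possible.
\item No such result holds for Steiner forest, even on the real line and
  even with randomization. A constant-competitive algorithm for $n$
  requests needs $n^{\Omega(1)}$ changes per request in the worst case when
  pairs are only added. It needs $n^{\Omega(1)}$ amortized changes when
  pairs are also deleted.
\end{itemize}
\end{abstract}

\section{Introduction}

In the online Steiner tree problem, vertices of a metric space are revealed
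one at a time, and we maintain a tree connecting them. If edges can never be
removed, the best competitive ratio is $\Theta(\log n)$. Imase and
Waxman~\cite{IW91}, who proved this, also showed that the ratio becomes a
constant if $O(t^{3/2})$ edge changes are allowed during the first $t$
requests, even when requests may delete vertices. The number of changes per
request is now called the \emph{recourse}. For additions only, Megow et
al.~\cite{MSVW16} reduced the amortized recourse to a constant, and Gu,
Gupta and Kumar~\cite{GGK16} showed that one swap per request is enough.

Gupta and Kumar~\cite{GK14} then gave two constant-competitive algorithms
that handle deletions. The first has constant worst-case recourse but allows
no additions. The second is \emph{fully dynamic}, meaning that it allows
both kinds of request, but its constant recourse bound is amortized. Can one
algorithm have both properties? This question was posed in~\cite{GK14}, and
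was recently recorded as still open by Long et al.~\cite[Section~5]{LMST26}.

The other question in~\cite{GK14} concerns Steiner forest, where the
requests are pairs to be connected. Long et al.\ gave a constant-competitive
algorithm for additions of pairs, with amortized recourse $O(\log n)$. They
asked whether it can be de-amortized, and whether the fully dynamic case can
be handled~\cite[Questions~5.2 and~5.3]{LMST26}.

\subsection{Our Results}

We answer the question for trees affirmatively, with an essentially optimal
competitive ratio. Our fully dynamic algorithm (Theorem~\ref{thm:main}) has
worst-case recourse $O(\eps^{-3}\log(2/\eps))$. It maintains a spanning tree
on exactly the current vertices, whose cost is at most $1+\eps$ times that
of their shortest Hamiltonian path. After rescaling $\eps$, this tree is
$(2+\eps)$-competitive against the optimal Steiner tree. No constant smaller
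than $2$ is possible with sublinear worst-case recourse
(Section~\ref{sec:model}). To our knowledge, the ratio $2+\eps$ with
constant worst-case recourse is new even for additions only, and even for
deletions only. We also obtain a $(2+\eps)$-competitive traveling salesman
tour with the same recourse.

For forests, both questions of Long et al.\ have negative answers
(Theorem~\ref{thm:forest}). A $C$-competitive algorithm needs worst-case
recourse $\Omega_C(n^{\delta})$, where $\delta=2^{-O(C)}$, even for
additions only. In the fully dynamic case the same bound holds for amortized
recourse. In both settings, polylogarithmic recourse forces a competitive
ratio of $\Omega(\log\log n)$.

\subsubsection{Our Techniques}

The algorithm is a local search on an auxiliary tree, which may contain
deleted vertices. It swaps edges for cheaper ones, as in~\cite{IW91}, and it
discards groups of deleted vertices having at most two outgoing edges, as
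in~\cite{GK14}. After each request it makes a fixed number of these moves,
largest scale first. Giving priority to large scales is also the rule
in~\cite{GGK16,GK14}.

To analyze a scale $r$, we go back to the last moment at which no move above
that scale was available. Suppose that the tree then had $N$ edges above
scale $r$, and that $k$ requests have arrived since. The main step is to
show that only $O_\eps(N+k)$ moves can have been made in this window,
however many smaller edges the tree has. This is a local version of the
product bound of~\cite{GGK16,GK14}. It needs a new argument because a
discarded group may have a huge diameter, so the edge that replaces it can
be far longer than any edge removed. Since the algorithm used its whole
budget throughout the window, $k$ must be a tiny fraction of $N$. So few
requests cannot have done much harm at scale $r$.

To get the ratio $2+\eps$ we use two kinds of edges. \emph{Light} edges go
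directly into the output, and each vertex has a bounded number of them.
\emph{Heavy} edges are unrestricted, and are turned into paths at twice the
cost. The local search overcharges heavy edges, which makes their total
length negligible.

The forest lower bound presents intervals of rapidly increasing lengths, in
stages of rapidly decreasing size. Edges bought in one stage are then too
numerous to be repaired later. The intervals follow a critical branching
process, so their union is short, but an online algorithm cannot profit from
their overlaps. The nested rent-or-buy decisions are in the spirit of
Meyerson's parking permit problem~\cite{Mey05}.

\subsection{Other Related Work}

{\L}\k{a}cki et al.~\cite{LOP15} obtained the ratio $2+\eps$ with amortized
recourse $O(1/\eps)$ for deletions only, and $O(\eps^{-1}\log\Delta)$ in the
fully dynamic case, where $\Delta$ is the aspect ratio of the metric. Their
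trees retain deleted vertices. They also study update time, which we do not
try to optimize. Gupta and Levin~\cite{GL20} derive amortized
$O(\log\Delta)$ bounds from a general result on submodular cover. For
Steiner forest without recourse, the optimal ratio is
$\Theta(\log n)$~\cite{IW91,BC97}.

Maintaining Euler tours of a changing forest is a standard
technique~\cite{HK99}. Conversions of low-recourse trees into low-recourse
tours or paths appear in~\cite{MSVW16,BFT24}.

\section{Fully Dynamic Steiner Tree: Notation and Definitions}

Request $t$ either adds a new vertex, revealing its distances to the earlier
vertices, or deletes a vertex. The distances $d(\cdot,\cdot)$ obey the
triangle inequality. They may be zero, so a deleted point can return as a
new vertex. A vertex is \emph{alive} from its addition until its deletion,
and \emph{dead} afterwards. Let $A_t$ be the set of alive vertices after
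request $t$. We assume $A_t\neq\emptyset$ for $t\ge1$, since otherwise we
can start afresh.

The \emph{length} of an edge $e$ is $d(e)$, and
$\cost(F):=\sum_{e\in F}d(e)$. Let $\HP(A)$ be the cost of a shortest
Hamiltonian path on $A$. Let $\OPT(A)$ be the cost of an optimal Steiner
tree on $A$. Doubling this tree and shortcutting gives
$\HP(A)\le2\,\OPT(A)$, whichever Steiner vertices are permitted.

After request $t$ an algorithm outputs a tree $T_t$ that uses only revealed
vertices and contains $A_t$. It is \emph{$C$-competitive} if
$\cost(T_t)\le C\cdot\OPT(A_t)$ for all $t$. Its \emph{worst-case recourse}
is $\max_t|T_{t-1}\symdif T_t|$. We write $\ln^+x:=\ln\max(x,1)$.

\section{Steiner Tree: The Non-Amortized Setting}

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1]$ there is a deterministic polynomial-time fully
dynamic algorithm that maintains a spanning tree $T_t$ of $A_t$, of maximum
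degree $O(1/\eps)$, such that for every $t$,
\[
 \cost(T_t)\le(1+\eps)\,\HP(A_t)\le(2+2\eps)\,\OPT(A_t)
 \quad\text{and}\quad
 |T_{t-1}\symdif T_t|=O\big(\eps^{-3}\log(2/\eps)\big).
\]
\end{theorem}

Fix an even integer $q\ge1000$, which will be $\Theta(1/\eps)$. Set
$\alpha:=1+1/q$ and $K:=\lceil30q^3\ln q\rceil$.

\subsection{The Scaffold}

A \emph{scaffold} $S$ is a tree on all the alive vertices and some of the
dead ones, with each edge labeled \emph{light} or \emph{heavy}. Both ends of
a light edge must be alive, and each vertex has at most $q$ light edges. A
vertex is \emph{free} if it is alive and has fewer than $q$ light edges. The
\emph{weight} $w(e)$ is $d(e)$ for a light edge and $q\,d(e)$ for a heavy
edge.

There are two kinds of \emph{moves}, and each move has a \emph{level}.
\begin{itemize}
\item \textbf{Swap.} Replace an edge $e$ by an edge $f$ joining the two
  sides of $S-e$, where $w(f)\le w(e)/\alpha$. The edge $f$ may always be
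  labeled heavy, and may be labeled light if both its ends are free. (It may
  have the same ends as $e$.) The level of the swap is $w(e)$.
\item \textbf{Removal.} Take a set $Z$ of dead vertices that is connected in
  $S$ and has one or two \emph{boundary} edges, i.e., edges leaving it.
  Discard $Z$ and all its incident edges. If two components remain, join
  them by a shortest edge between them. This \emph{repair edge} is heavy.
  The level of the removal is the smallest weight of a boundary edge.
\end{itemize}
Discarded vertices never return. The \emph{level of $S$} is the largest
level of an available move, or $0$ if there is none. We call $S$
\emph{$r$-stable} if its level is at most $r$.

The scaffold determines an output tree as follows. The heavy edges form a
forest on $V(S)$. For each component of this forest we keep an Euler tour,
which traverses each edge twice, with one designated visit to each alive
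vertex. These visits put the alive vertices of the component in a cyclic
order. Join them by a path in this order, starting at the oldest one. Let
$T(S)$ consist of these paths and the light edges.

\begin{fact}\label{fct:output}
$T(S)$ is a spanning tree on the alive vertices, of maximum degree at most
$q+2$. Its cost is at most the total length of the light edges plus twice
the total length of the heavy edges.
\end{fact}
\begin{proof}
The light edges have alive ends and form a tree on the heavy components.
Each path is obtained by shortcutting an Euler tour.
\end{proof}

\subsection{The Algorithm}

After the first request the scaffold is a single vertex. Each later request
$t$ starts a \emph{round}:
\begin{enumerate}
\item \textbf{Update.} If a vertex is added, join it to the nearest vertex
  of the scaffold by a heavy edge, called its \emph{greedy edge}. If a
  vertex is deleted, keep it in the scaffold and turn its light edges heavy.
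\item \textbf{Improve.} Perform a move of the largest available level.
  Repeat until $K$ moves have been made or no move is available.
\item \textbf{Output.} The \emph{scaffolds of round $t$} are those obtained
  after the update and after each move. Let $S^\star$ be one of the smallest
  level among them, and output $T_t:=T(S^\star)$.
\end{enumerate}
The next round continues from the last scaffold, which need not be
$S^\star$. There are only polynomially many possible moves, so a round takes
time polynomial in $t$.

\begin{lemma}[Recourse]\label{lem:recourse}
The Euler tours can be maintained so that $|T_{t-1}\symdif T_t|=O(K)$.
\end{lemma}
\begin{proof}
Cutting a heavy edge splits an Euler tour into two contiguous parts, which
are tours of the two new components. So it splits one cyclic order into two
arcs. Inserting a heavy edge does the reverse. Either operation changes
$O(1)$ edges of the paths, and so does adding or dropping a designated
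visit.

A swap therefore changes $O(1)$ edges of $T(S)$, and an update changes
$O(q)$. A removal cuts at most two heavy edges, discards a component with no
alive vertex, and inserts at most one edge. So it also changes $O(1)$ edges
of $T(S)$, whatever the size of $Z$. Two consecutive outputs are separated
by one update and at most $2K$ moves.
\end{proof}

\subsection{The Analysis}

It remains to bound the cost. Fix a round $t$ and its chosen scaffold
$S^\star$. For each $r>0$ we will bound the number of edges of $S^\star$
with weight above $r$, and then integrate over $r$.

\subsubsection{Stable Scaffolds}

An \emph{$r$-cluster} of $S$ is a component of the forest formed by the
edges of weight at most $r$. It is \emph{alive} if it contains an alive
vertex, and \emph{dead} otherwise. Define
\[
 n_r(S):=\#\{e\in S: w(e)>r\},\qquad
 a_r(S):=\#\{\text{alive $r$-clusters of }S\}-1 .
\]

\begin{fact}\label{fct:stable}
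Let $S$ be $r$-stable.
\begin{enumerate}
\item[(a)] $n_r(S)\le2a_r(S)$.
\item[(b)] If $s\ge r$ and $e\in S$ has $d(e)>2qs$, then the two sides of
  $S-e$ are at distance more than $s$.
\item[(c)] Two free vertices at distance at most $r/\alpha$ lie in the same
  $r$-cluster.
\end{enumerate}
\end{fact}
\begin{proof}
Contracting the $r$-clusters gives a tree with $n_r(S)$ edges. A dead
cluster has degree at least three in this tree, since otherwise it gives a
removal of level above $r$. Hence either there is just one cluster, or the
alive clusters outnumber the dead ones by at least two. This gives~(a). If
(b) failed, we could swap $e$ for a heavy edge of weight at most
$qs<w(e)/2$. If (c) failed, the path between the two vertices would contain
an edge of weight above $r$, which we could swap for a light edge between
them. Both swaps have level above $r$.
\end{proof}

\subsubsection{Windows and Slots}

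Fix $r>0$. The \emph{window} for $r$ is a sequence $S_0,\dots,S_z$ of
consecutive scaffolds, where \emph{step} $i$ is the update or move that
turns $S_{i-1}$ into $S_i$. Let $k$ be the number of updates in the window.
There are two cases.
\begin{itemize}
\item Case I: $S^\star$ is $r$-stable. The window consists of $S_0=S^\star$
  alone, and $k=0$.
\item Case II: $S^\star$ is not $r$-stable. Then no scaffold of round $t$ is
  $r$-stable. Let $S_0$ be the last $r$-stable scaffold before round $t$; it
  exists because the initial scaffold has level $0$. Let $S_z$ be the last
  scaffold of round $t$. Here $k\ge1$.
\end{itemize}
In both cases $S_0$ is $r$-stable and the window contains $S^\star$. Call a
move \emph{high} if its level exceeds $r$, and \emph{low} otherwise. None of
$S_1,\dots,S_z$ is $r$-stable. Therefore only step $1$ can be a low move,
and each of the $k$ updates is followed by exactly $K$ high moves. Put
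\[ N:=n_r(S_0),\qquad \Lambda:=N+2qk. \]

We follow edges through the window by means of \emph{slots}. A slot is
opened for each edge of $S_0$, each greedy edge, and each repair edge. In a
swap the new edge takes over the slot of the old one. An edge that is turned
heavy keeps its slot. A slot is closed when a removal discards its edge, or
when the window ends. Thus every slot has a \emph{first} and a \emph{last}
edge.

A slot is \emph{quiet} if its first edge is an edge of $S_0$ of weight at
most $r$ that is neither swapped nor turned heavy during the window. All
other slots are \emph{busy}. We call an edge quiet or busy according to its
slot. Removals discard only heavy edges, so a quiet light edge belongs to
every scaffold of the window.

\begin{lemma}\label{lem:counts}
We have $n_r(S^\star)\le N+2qk$ and $a_r(S^\star)\le a_r(S_0)+2qk$. The
window has at most $\Lambda$ high removals and at most $2\Lambda$ busy
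slots.
\end{lemma}
\begin{proof}
This is clear in Case~I, so let $k\ge1$. An update raises each of $n_r$ and
$a_r$ by at most $q$. A low move splits at most one cluster, into two parts,
and inserts at most one edge. So it raises each by at most one. A high swap
can only merge clusters, so it raises neither. A high removal discards whole
dead clusters, so it does not raise $a_r$. It lowers $n_r$ by at least one,
because its boundary edges have weight above $r$ and outnumber its repair
edges. The total increase of either quantity is thus at most
$qk+1\le2qk$. This proves the two inequalities and, as $n_r\ge0$, the bound
on high removals.

There are $N$ slots of $S_0$ with weight above $r$. The updates open or turn
heavy at most $qk$ slots, a low move opens or swaps at most one, and high
removals open at most $\Lambda$. A high swap acts on a slot already counted.
The total is at most $2\Lambda$.
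\end{proof}

\subsubsection{Bounding the Length of a Window}

Let $B$ be the multiset consisting of the edges of $S_0$ of weight above $r$
and the greedy and repair edges of the window. Let $F$ be the set of last
edges of the busy slots. The next lemma says that the busy slots cannot,
collectively, end up much shorter than they began. The quiet edges do not
appear in the bound, which matters because we have no control over their
number.

\begin{lemma}\label{lem:local}
For every $s\ge r$,
\begin{equation}\label{eq:local}
 \#\{e\in B: d(e)>2qs\}\;\le\;\#\{e\in F: d(e)>s\}
   +\frac4s\sum_{e\in F:\,d(e)\le s}d(e).
\end{equation}
\end{lemma}
\begin{proof}
We will mark a set of edges whose size is at most the right-hand side, and
then show that its size is at least the left-hand side.

Write $V_i:=V(S_i)$. Suppose step $i$ removes a set $Z_i$. Call the removal
\emph{wide} if it has a repair edge longer than $s$. Let $P_i$ be the tree
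formed by the edges of $S_{i-1}$ inside $Z_i$, together with both boundary
edges if the removal is wide, and with just one boundary edge otherwise. The
vertices of $P_i$ outside $Z_i$ are its \emph{outer} vertices, and they lie
in $V_i$. In the wide case, the two components of $S_{i-1}-Z_i$ partition
$V_i$ into sets at distance more than $s$, with one outer vertex in each.
Let $P_i$ be empty if step $i$ is not a removal, and let $P_{z+1}:=S_z$. The
trees $P_i$ are edge-disjoint and consist of last edges of slots.

\medskip\noindent\emph{Marking.}
Only busy edges get marked. First mark all busy edges of the $P_i$ that are
longer than $s$. Next apply Fact~\ref{fct:chop} (proved below) within each
$P_i$, marking more edges so that every path of unmarked busy edges in $P_i$
has length at most $s$. No such path joins two outer vertices.

The unmarked busy edges of all the $P_i$ together now form a forest. To see
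this, insert them in order of decreasing $i$. The set $Z_i$ is disjoint from
every $P_j$ with $j>i$, so each component inserted from $P_i$ meets the
graph built so far in at most one vertex. Apply Fact~\ref{fct:chop} once
more, to this forest. Now \emph{every} path of unmarked busy edges has
length at most $s$, and the number of marks is at most the right-hand side
of~\eqref{eq:local}.

\medskip\noindent\emph{Separation.}
For $0\le i\le z$, let $U_i$ be the graph on $V_i\cup\dots\cup V_z$ formed
by the unmarked edges, quiet or busy, of all $P_j$ with $j>i$. We claim:
\begin{quote}
$(\ast)$ If $V_i$ is partitioned into two sets at distance more than $s$,
then no component of $U_i$ meets both.
\end{quote}
Otherwise $U_i$ has a path between the two sets with no interior vertex in
$V_i$. A quiet edge of $U_i$ was present in $S_0$ and survives step $i$, so
both its ends are in $V_i$. Hence the path is either a single quiet edge, of
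length at most $r\le s$, or consists of unmarked busy edges. In both cases
its length is at most $s$, a contradiction.

\medskip\noindent\emph{Counting.}
Let $c_i$ be the number of components of $U_i$ that meet $V_i$. Let $g_i$ be
the number of greedy and repair edges longer than $s$ that are created after
step $i$. Let $m_i$ be the number of marked edges in the $P_j$ with $j>i$.
We prove by downward induction that
\begin{equation}\label{eq:induction}
 c_i-1+g_i\le m_i .
\end{equation}
Equality holds for $i=z$, because $P_{z+1}$ is a tree on $V_z$. To pass from
$i$ to $i-1$, consider step $i$.
\begin{itemize}
\item A swap or a deletion update changes none of the three quantities.
\item Suppose a vertex $x$ is added. Then $U_{i-1}=U_i$, $m_{i-1}=m_i$ and
  $c_{i-1}\le c_i$. If the greedy edge is longer than $s$, then by $(\ast)$
  the component of $x$ contains no other vertex of $V_i$. In that case
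  $c_{i-1}=c_i-1$, which offsets $g_{i-1}=g_i+1$.
\item Suppose $Z_i$ is removed, and imagine adding all of $P_i$ to $U_i$. If
  the removal is not wide, then $c_i$ components meet $V_{i-1}$, and
  $g_{i-1}=g_i$. If it is wide, then $c_i-1$ components do, by $(\ast)$, and
  $g_{i-1}=g_i+1$. We obtain $U_{i-1}$ by deleting the $m_{i-1}-m_i$ marked
  edges of $P_i$, and each deletion adds at most one component.
\end{itemize}
This proves~\eqref{eq:induction}. Finally, delete from $S_0$ its edges
longer than $2qs$. By Fact~\ref{fct:stable}(b) and $(\ast)$, no component of
$U_0$ meets two of the resulting pieces. So $S_0$ has at most $c_0-1$ such
edges, and the left-hand side of~\eqref{eq:local} is at most
$c_0-1+g_0\le m_0$.
\end{proof}

\begin{lemma}[Short windows]\label{lem:short}
We have $k\le N/q^2$. Consequently there are at most $3N$ busy slots.
\end{lemma}
\begin{proof}
Integrating~\eqref{eq:local} against $ds/s$ over $[r,\infty)$ gives
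\begin{equation}\label{eq:product}
 \sum_{e\in B}\ln^+\frac{d(e)}{2qr}\;\le\;
 \sum_{e\in F}\ln^+\frac{d(e)}{r}+4|F|.
\end{equation}
Give a busy slot the potential $\ln^+(2w(e)/r)$, where $e$ is its current
edge. If its first edge $e$ is in $B$, the potential starts at no more than
$\ln^+(d(e)/(2qr))+\ln(4q^2)$. Otherwise it starts at no more than $\ln2$.
If its last edge is $f$, the potential ends at no less than
$\ln^+(d(f)/r)$.

The potential rises only when the edge is turned heavy, and then by at most
$\ln q$. This happens at most $qk$ times in all. A high swap acts on a slot
of potential more than $\ln2$, so it lowers the potential by at least
$\ln\alpha\ge1/(2q)$. Let $J$ be the number of high swaps.
By~\eqref{eq:product} and Lemma~\ref{lem:counts},
\[
 \frac{J}{2q}\le2\Lambda\big(4+\ln(4q^2)\big)+qk\ln q\le7\Lambda\ln q .
\]
The window has at least $Kk$ high moves, of which at most $\Lambda$ are
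removals. Hence $Kk\le J+\Lambda\le15q\Lambda\ln q$. By the choice of $K$
this gives $2q^2k\le N+2qk$, so $k\le N/q^2$ and $2\Lambda\le3N$.
\end{proof}

\subsubsection{Comparing with a Hamiltonian Path}

Let $H$ be a shortest Hamiltonian path on $A_t$. We would like to apply
Fact~\ref{fct:stable}(c) to the edges of $H$, but their ends need not be
free. So we move each end to a proxy of low degree. The proxies are chosen
using $S^\star$ alone, and do not depend on $r$.

Let $L$ be the forest of light edges of $S^\star$, on the vertex set $A_t$,
and let $p:=q/2$. Root each tree of $L$ and order the children of each
vertex. A vertex is \emph{big} if its degree in $L$ is at least $p+2$, and
\emph{small} otherwise. For a big vertex $v$ and $i\in\{1,\dots,p\}$, let
$Q_i(v)$ be the path that goes from $v$ to its $(i+1)$-st child and then
follows first children down to a leaf. For small $v$, let $Q_i(v)$ be the
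trivial path at $v$. The \emph{proxy} $\pi_i(v)$ is the last vertex of
$Q_i(v)$.

The paths $Q_i(v)$ are edge-disjoint over all pairs $(i,v)$, since each
nontrivial one uses exactly one edge to a non-first child, namely its top
edge. Every proxy is small. Each map $\pi_i$ is at most two-to-one, since a
vertex can be the proxy only of itself and of one big vertex. Define
\[
 h_i(s):=\#\{xy\in H: d(\pi_i(x),\pi_i(y))>s\},\qquad
 h(s):=\frac1p\sum_{i=1}^p h_i(s).
\]
Every vertex has degree at most two in $H$, so the triangle inequality gives
\begin{equation}\label{eq:h}
 \int_0^\infty h(s)\,ds\le\cost(H)+\frac2p\sum_{i,v}\cost(Q_i(v))
 \le\cost(H)+\frac4q\cost(L).
\end{equation}

\begin{lemma}\label{lem:key}
For every $r>0$, the first scaffold $S_0$ of the window for $r$ satisfies
\[ (1-122/q)\,a_r(S_0)\le h(r/\alpha). \]
\end{lemma}
\begin{proof}
Call $v\in A_t$ \emph{$i$-good} if all edges of $Q_i(v)$ are quiet and
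$\pi_i(v)$ is a free vertex of $S_0$. Let $\beta_i$ be the number of
vertices of $A_t$ that are not $i$-good.

An $i$-good vertex lies in the same $r$-cluster of $S_0$ as its proxy.
Delete from $H$ the vertices that are not $i$-good and the edges counted by
$h_i(r/\alpha)$. At most $1+\beta_i+h_i(r/\alpha)$ subpaths remain. By
Fact~\ref{fct:stable}(c), each lies within one $r$-cluster of $S_0$. Any
other alive cluster of $S_0$ contains a vertex of $A_t$ that is not
$i$-good, or a vertex deleted during the window. Therefore
\begin{equation}\label{eq:clusters}
 a_r(S_0)\le h_i(r/\alpha)+2\beta_i+k .
\end{equation}

We now bound the average of the $\beta_i$. By Lemma~\ref{lem:short} and
edge-disjointness, at most $3N$ of the paths $Q_i(v)$ contain a busy edge.
Next consider a small vertex that is not a free vertex of $S_0$. Either it
was added during the window, or it has $q$ light edges in $S_0$. In the
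second case at least $q-(p+1)=p-1$ of these edges are busy, because the
quiet ones belong to $L$. So there are at most $k+6N/(p-1)$ such small
vertices. Since $\pi_i$ is at most two-to-one,
\[
 \frac1p\sum_i\beta_i\le\frac{3N}p+2k+\frac{12N}{p-1}\le\frac{15N}{p-1}+2k .
\]
Average~\eqref{eq:clusters} over $i$, and use $k\le N/q^2$ and $q\ge1000$:
\[
 a_r(S_0)\le h(r/\alpha)+\frac{30N}{p-1}+5k\le h(r/\alpha)+\frac{61N}{q}.
\]
The lemma follows because $N\le2a_r(S_0)$ by Fact~\ref{fct:stable}(a).
\end{proof}

\subsubsection{The Final Accounting}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u(r):=h(r/\alpha)/(1-122/q)$ and $I:=\int_0^\infty u(r)\,dr$. In the
window for $r$ we have $a_r(S_0)\le u(r)$, $N\le2u(r)$ and
$2qk\le2N/q$. Lemma~\ref{lem:counts} now gives, for every $r>0$,
\[
 a_r(S^\star)\le(1+4/q)\,u(r),\qquad n_r(S^\star)\le3u(r).
\]
The light edges of $S^\star$ longer than $r$ form a forest on its alive
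$r$-clusters, so there are at most $a_r(S^\star)$ of them. Integrating over
$r$ gives $\cost(L)\le(1+4/q)I$. The total weight of $S^\star$ is
$\int_0^\infty n_r(S^\star)\,dr\le3I$, so its heavy edges have total length
at most $3I/q$. By Fact~\ref{fct:output}, $\cost(T_t)\le(1+10/q)I$.

On the other hand, \eqref{eq:h} shows that $I$ is finite and that
\[
 I\le\frac{\alpha}{1-122/q}
   \Big(\cost(H)+\frac4q\Big(1+\frac4q\Big)I\Big).
\]
Rearranging gives $I\le(1+O(1/q))\cost(H)$. So a suitable
$q=\Theta(1/\eps)$ yields $\cost(T_t)\le(1+\eps)\HP(A_t)$. The degree and
recourse bounds are Fact~\ref{fct:output} and Lemma~\ref{lem:recourse}.
\end{proof}

\begin{corollary}
A traveling salesman tour on $A_t$ of cost at most $2+\eps$ times the
optimum can be maintained with worst-case recourse
$O(\eps^{-3}\log(2/\eps))$.
\end{corollary}
\begin{proof}
Run Theorem~\ref{thm:main} with $\eps/2$, and shortcut an Euler tour of
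$T_t$, maintained as in Lemma~\ref{lem:recourse}. Every tour costs at least
$\HP(A_t)$.
\end{proof}

\subsection{An Elementary Fact}

\begin{fact}\label{fct:chop}
Let $P$ be a forest and $s>0$. One can delete at most $2\cost(P)/s$ edges of
$P$ so that every remaining path has length at most $s$.
\end{fact}
\begin{proof}
Root each tree, and pick $\theta$ uniformly from $[0,s/2)$. Label a vertex
at distance $y$ from its root (along the tree) by
$\lfloor2(y+\theta)/s\rfloor$. Delete the edges whose ends have different
labels. An edge $e$ is deleted with probability at most $2d(e)/s$, so some
$\theta$ meets the bound. In each remaining component, every vertex is
within $s/2$ of the top vertex along the tree.
\end{proof}

\subsection{A Word about the Model and the Constant 2}\label{sec:model}

The output of our algorithm and the benchmark $\HP(A_t)$ involve only alive
vertices. So Theorem~\ref{thm:main} holds whether or not deleted vertices
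may be used, and whether or not the metric is known in advance.
In~\cite{GK14} a new vertex reveals its distances to the alive vertices
only, and the other distances are completed by shortest paths. The result is
again a metric, so that model is covered as well.

When the metric is revealed online, the constant $2$ cannot be lowered. This
is shown by a standard example (see~\cite{MSVW16}). Add $n$ vertices at
pairwise distance $2$, and then a vertex at distance $1$ from all of them.
The optimum is $n$. With worst-case recourse $R$, the algorithm's tree has
at most $R$ edges of length $1$, so it costs at least $2n-R$.

\section{Steiner Forest: A Lower Bound}

A request now adds or deletes a \emph{pair} of points, and pairs may share
points. Starting from the empty graph, the algorithm maintains a finite set
of edges that connects each current pair. As before, any two points can be
joined by a single edge whose cost is their distance. Our points lie on the
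real line, and the algorithm may use arbitrary Steiner points. For a
randomized algorithm, costs and numbers of changes are expectations on a
fixed request sequence.

\begin{theorem}\label{thm:forest}
Let $C,R\ge1$ be integers, $M:=2^{8C}$ and $n:=(42M^2R)^{6M}$. There is no
randomized algorithm for Steiner forest on the line that, on all sequences
of at most $n$ requests, is $C$-competitive and
\begin{enumerate}
\item[(a)] handles additions with at most $R$ changes per request, or
\item[(b)] handles additions and deletions with at most $Rt$ changes in the
  first $t$ requests, for all $t$.
\end{enumerate}
\end{theorem}

Thus, in either setting, ratio $C$ on $n$ requests requires
$R>n^{1/(6M)}/(42M^2)$. Conversely, recourse $R\ge2$ forces the ratio
$\Omega(\log(\log n/\log R))$.

\subsection{The Instance}

Let $\kappa:=2MR$ and $b:=21M\kappa=42M^2R$. For $X\subseteq\mathbb{R}$ we
write $|X|$ for its Lebesgue measure.

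Take a complete binary tree of height $8C$, with leaves $1,\dots,M$ from
left to right. List its $2M-1$ nodes in post-order. Give each node $v$ a
\emph{scale} $\sigma(v)$, so that the scales grow by a factor of $b^3$ along
the list and the root has scale $1$. The \emph{$v$-cells} are the intervals
$[i\sigma(v),(i+1)\sigma(v))\subseteq[0,1)$ with $i$ an integer.

Each non-root node $v$ has an independent uniform bit, which selects either
the even or the odd $v$-cells. Let $Y_{\mathrm{root}}:=[0,1)$. For any other
node $v$, let $Y_v$ be the union of the selected $v$-cells that lie in the
set $Y_u$ of its parent $u$. For each leaf $j$, \emph{stage $j$} consists of
the pairs $\{x,y\}$ such that $[x,y)$ is a $j$-cell contained in $Y_j$.

Write $\lambda_j$ for the scale of leaf $j$, and put $\lambda_{M+1}:=1$.
Then $\lambda_{j+1}\ge b^3\lambda_j$, and stage $j$ has at most
$1/\lambda_j$ pairs. The first $j$ stages are determined by the collection
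$\mathcal B_j$ of bits on the paths from the root to the leaves
$1,\dots,j$.

\begin{lemma}\label{lem:forest-opt}
For each $j$, the optimal forest for the first $j$ stages has expected cost
less than $1/(2C)$.
\end{lemma}
\begin{proof}
Join two consecutive terminals whenever the segment between them lies within
a requested pair. This is feasible and costs at most
$|Y_1\cup\dots\cup Y_M|$. A fixed point of $[0,1)$ is selected by each
non-root node independently with probability $1/2$. It lies in the union
exactly when it is selected along a whole root-to-leaf path. For a tree of
height $i$, the probability $p_i$ of this event satisfies $p_0=1$ and
$p_{i+1}=p_i-p_i^2/4$. Hence $1/p_{i+1}\ge1/p_i+1/4$, and
$p_{8C}\le1/(2C+1)$.
\end{proof}

\subsection{The Analysis}

Both parts of the theorem follow from the next lemma.

\begin{lemma}\label{lem:forest-alg}
Let $G_0=\emptyset,G_1,\dots,G_M$ be random finite edge sets. Let $D_j$ be
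the number of edges in $G_{j-1}\symdif G_j$. Suppose that for each $j\ge1$:
\begin{enumerate}
\item[(i)] $G_j$ connects the pairs of stage $j$;
\item[(ii)] the bits outside $\mathcal B_j$ are independent of
  $(G_j,\mathcal B_j)$;
\item[(iii)] $\E D_j\le\kappa/\lambda_j$.
\end{enumerate}
Then $\E\,\cost(G_j)>1/2$ for some $j$.
\end{lemma}
\begin{proof}
Write $c_j:=\cost(G_j)$, and suppose that $\E c_j\le1/2$ for all $j$. For
$0\le j\le M$ define
\[ \theta_j:=\lambda_{j+1}/b,\qquad \mu_j:=\lambda_{j+1}/b^2 . \]
Let $G_j'$ consist of the edges of $G_j$ of length at most $\theta_j$. For
$j\ge1$, let $E_j$ consist of the edges of $G_j'$ longer than
$\theta_{j-1}$. The \emph{span} of a component is the smallest interval
containing it; each point of a nontrivial span lies on an edge of the
component. Let $L_j$ be the union of those spans of components of $G_j'$
that have length at least $\mu_j$. Note that $L_0=\emptyset$. Finally, let
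\[ X_j:=(Y_j\cup L_j)\setminus L_{j-1}. \]
Informally, $L_j$ is the part of the line that can be reused after stage
$j$, and $X_j$ is the part that must be bought in stage $j$.

\medskip\noindent\emph{Step 1: $\E|X_j|\le\E\,\cost(E_j)+4\kappa/b$.}
Let $W_j\supseteq L_j$ be the union of the spans of $G_j'$ of length at
least $\lambda_j$. Consider a requested cell $[x,y)$ of stage $j$ that is
not contained in $W_j$. The component of $x$ in $G_j'$ has its rightmost
point in $[x,y)$, so different such cells give different components. By~(i),
this component contains an end of an edge of $G_j$ longer than $\theta_j$.
There are at most $2c_j/\theta_j$ such ends. Hence
$|Y_j\setminus W_j|\le2c_j\lambda_j/\theta_j$.

A point of $W_j\setminus L_{j-1}$ lies on an edge $e\in G_j'$ whose
component has a span of length at least $\lambda_j$. There are three cases.
\begin{itemize}
\item $e\in E_j$. These points have measure at most $\cost(E_j)$.
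\item $e\notin G_{j-1}$ and $d(e)\le\theta_{j-1}$. These points have measure
  at most $D_j\theta_{j-1}$.
\item $e\in G_{j-1}'$. The component of $e$ in $G_{j-1}'$ has a span shorter
  than $\mu_{j-1}<\lambda_j$, so it contains an end of an edge of
  $G_j'\setminus G_{j-1}'$. There are at most $D_j+c_j/\theta_{j-1}$ such
  edges. So these points have measure at most
  $2\mu_{j-1}(D_j+c_j/\theta_{j-1})$.
\end{itemize}
Taking expectations, $\E|X_j|-\E\,\cost(E_j)$ is at most
$1/b^2+\kappa/b+2\kappa/b^2+1/b\le4\kappa/b$.

\medskip\noindent\emph{Step 2: $\E c_M\ge\sum_j\E\,\cost(E_j)-2M\kappa/b$.}
The sets $E_j$ are disjoint, since their lengths lie in disjoint ranges. The
edges of $E_j\setminus G_M$ cost at most $\theta_j\sum_{i>j}D_i$. By~(iii),
this has expectation at most $2\kappa\theta_j/\lambda_{j+1}=2\kappa/b$.

\medskip\noindent\emph{Step 3: $\sum_j\E|X_j|\ge1-4M/b$.}
We show by induction that a node $v$ with leaves $i,\dots,i'$ below it
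satisfies
\begin{equation}\label{eq:branch}
 \sum_{j=i}^{i'}\E|X_j\cap Y_v|\;\ge\;\E|Y_v\setminus L_{i-1}|-\frac{4(i'-i)}b .
\end{equation}
At the root this gives the claim. At a leaf it follows from the definition
of $X_j$. Otherwise let $u$ and $u'$ be the left and right children of $v$,
let $\ell$ be the last leaf below $u$, and put $Z:=Y_v\setminus Y_u$.

Every point of $L_\ell\setminus L_{i-1}$ lies in one of $X_i,\dots,X_\ell$.
Hence
\[
 \sum_{j=i}^{\ell}|X_j\cap Z|\ge|Z\setminus L_{i-1}|-|Z\setminus L_\ell| .
\]
Add to this the inductive bounds for $u$ and $u'$. The left-hand side
of~\eqref{eq:branch} is then at least
\begin{equation}\label{eq:two}
 \E|Y_v\setminus L_{i-1}|-\frac{4(i'-i-1)}b
 +\E|Y_{u'}\setminus L_\ell|-\E|Z\setminus L_\ell| .
\end{equation}
The bit of $u'$ is not in $\mathcal B_\ell$, so (ii) gives
$\E|Y_{u'}\setminus L_\ell|=\frac12\E|Y_v\setminus L_\ell|$.

For the last term, partition $Y_v$ into blocks of two consecutive $u$-cells.
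Exactly one cell of each block is in $Z$. The set $L_\ell$ is a union of
intervals of length at least $\mu_\ell$, so it has at most $4/\mu_\ell$
boundary points in $(0,1)$. Up to measure zero, a block with no such point
in its interior lies inside $L_\ell$ or outside it. Leaf $\ell+1$
immediately follows $u$ in post-order, so $\sigma(u)=\mu_\ell/b$. Therefore
\[
 |Z\setminus L_\ell|\le\tfrac12|Y_v\setminus L_\ell|+4\sigma(u)/\mu_\ell
 =\tfrac12|Y_v\setminus L_\ell|+4/b .
\]
Substituting into~\eqref{eq:two} proves~\eqref{eq:branch}.

\medskip
The three steps give $\E c_M\ge1-10M\kappa/b=11/21$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Given an algorithm, we construct $G_1,\dots,G_M$ satisfying (i)--(iii),
where $G_j$ is the algorithm's solution at a time when the current pairs are
exactly those of stages $1,\dots,j$. The request sequence and these times
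will be independent of the algorithm's coins. By
Lemmas~\ref{lem:forest-opt} and~\ref{lem:forest-alg}, the algorithm is then
not $C$-competitive.

For~(a), add the stages in order, and let $G_j$ be the solution after stage
$j$. Conditions (i) and (ii) are clear, and
$\E D_j\le R/\lambda_j\le\kappa/\lambda_j$.

For~(b), we repeat the later stages many times. The request sequence is
produced by one call of $\Run(1)$, where $\Run(j)$ does the following.
\begin{enumerate}
\item Draw the bits of $\mathcal B_j\setminus\mathcal B_{j-1}$ afresh,
  inherit $\mathcal B_{j-1}$ from the enclosing calls, and add the pairs of
  stage $j$. (Here $\mathcal B_0=\emptyset$.)
\item If $j<M$, call $\Run(j+1)$ exactly $\lambda_{j+1}/\lambda_j$ times.
\item Delete the pairs of stage $j$.
\end{enumerate}
There are $\lambda_j/\lambda_1$ calls of $\Run(j)$, each making at most
$2/\lambda_j$ requests of its own. So there are at most $2M/\lambda_1$
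requests in all, and at most $\kappa/\lambda_1$ changes in expectation.

Choose a call of $\Run(M)$ uniformly at random, together with the calls of
$\Run(1),\dots,\Run(M-1)$ that enclose it. The bits of these chosen calls
are independent and uniform. For $j<M$, let $G_j$ be the solution at the
start of the chosen call of $\Run(j+1)$. Let $G_M$ be the solution after the
additions in the chosen call of $\Run(M)$. Condition (i) is clear. Condition
(ii) holds because the remaining bits are drawn after $G_j$ is determined.
Both $G_{j-1}$ and $G_j$ occur within the chosen call of $\Run(j)$, which is
uniform among $\lambda_j/\lambda_1$ calls that do not overlap in time. Hence
$\E D_j\le(\kappa/\lambda_1)(\lambda_1/\lambda_j)$, which is~(iii).

In both parts the number of requests is at most
$2M/\lambda_1=2Mb^{6M-6}\le n$.
\end{proof}

\section{Discussion}

For trees, every ratio above $2$ is attainable with constant worst-case
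recourse, and no ratio below $2$ is. We do not know whether the ratio $2$
itself is attainable, and we do not claim that our dependence on $\eps$ is
optimal. For forests, Theorem~\ref{thm:forest} does not cover amortized
recourse under additions only. There the $O(\log n)$ bound of~\cite{LMST26}
might still be improved to a constant. The case of deletions only, and the
exact trade-off between ratio and recourse, also remain open.

\end{document}
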